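\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{definition}{{\bf Definition}}

\begin{document}

\title{The foliated Lefschetz hyperplane theorem without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez Torres, del Pino and Presas proved that a Donaldson divisor
$W=s^{-1}(0)$ of a closed $2$--calibrated foliation satisfies the Lefschetz
hyperplane theorem inside every leaf, compact or not. We give a short,
elementary proof. A disc of small dimension is pushed towards $W$ along
directions on which the leafwise Hessian of $\log|s|$ is negative. By Taylor's
formula each push gains a fixed amount, so finitely many pushes suffice.
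\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Sullivan \cite{Su79} characterized the taut foliations of closed
$3$--manifolds by the existence of a closed $2$--form that is positive on the
leaves. Ibort and Mart\'inez Torres \cite{IM04} studied the corresponding
condition in higher dimensions.

\begin{definition}
A \emph{$2$--calibrated foliation} $(M^{2n+1},\cF,\w)$ consists of a smooth
codimension--one foliation $\cF$ of $M$ and a closed $2$--form $\w$ on $M$ that
is symplectic on each leaf.
\end{definition}

For $M$ closed and $[\w]$ integral, they adapted Donaldson's construction
\cite{Do96} to produce codimension--two submanifolds that are transverse to
$\cF$ and cut the leaves symplectically. These are the \emph{Donaldson
divisors}, whose definition is recalled in Section \ref{sec:ah}. This note
gives a new proof of the main result of \cite{MPP}:

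\begin{theorem}[Mart\'inez Torres, del Pino, Presas]\label{thm:main}
If $W$ is a Donaldson divisor of a closed $2$--calibrated foliation
$(M^{2n+1},\cF,\w)$, and $F$ is any leaf of $\cF$, then
\[ \pi_j(F,F\cap W)=\{1\},\qquad 0\le j\le n-1. \]
\end{theorem}

For $j=0$ this means that $F$ meets $W$. By iterating the theorem one obtains a
$3$--dimensional taut foliation inside $M$ with the same transverse geometry as
$\cF$; see \cite[Theorem 2]{MPP}.

The lowest degrees were first approached through Lefschetz pencils
\cite{IM04,Ma13}. The only earlier proof in all degrees that we know of is the
one in \cite{MPP}. It applies Morse theory to $\log|s|^2$, where $s$ is the
section defining $W$. On an open leaf this function need not be proper, so its
gradient lines might run off to infinity. To exclude this, the section is
perturbed, by the foliated Morse theory of Ferry and Wasserman \cite{FW86},
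until the leafwise critical points form circles with birth--death tangencies.
The critical points of a leaf are then grouped into uniformly separated
clusters, the displacement of gradient lines is estimated, and discs are made
transverse to the stable manifolds.

None of these steps is needed below. The section is left as it is, critical
points are never mentioned, and open and closed leaves are treated alike.
Besides two basic properties of $s$, which we prove, the argument rests on
Taylor's formula and the easy case of Sard's theorem.

\section{Ingredients of the proof}

Away from $W$, the leafwise Hessian of $\log|s|$ has $n$ uniformly negative
eigenvalues at \emph{every} point. Along a disc of dimension less than $n$,
this leaves room for a unit vector field on which the Hessian is negative and
the differential is at most a prescribed $\eta>0$. A short step in that
direction lowers the function, and compactness of $M$ makes the gain
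independent of the disc.

The Hessian computation is essentially Donaldson's \cite{Do96}, in the
tradition of Andreotti and Frankel \cite{AF59}; it is used at critical points
in \cite[Proposition 2]{MPP}. The surjectivity argument in Lemma \ref{lem:tube}
also appears in \cite[Lemma 3]{MPP}. The idea of lowering a $j$--dimensional
family along more than $j$ negative directions comes from min--max theory. It
is used by Lazer and Solimini \cite{LS88} and, with no Palais--Smale condition,
by Fang and Ghoussoub \cite{FG94}; see \cite{BCJS} for a version that moves
along geodesics. We use no result from those papers: here a single explicit
formula (Lemma \ref{lem:dir}) provides the direction over the whole disc.

\subsection{Approximately holomorphic sections along the leaves}\label{sec:ah}

Let $\cL\to M$ be a Hermitian line bundle with a unitary connection of
curvature $-2\pi i\w$, and let $J$ be an almost complex structure on $T\cF$
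compatible with $\w$. We give the leaves the metric $g_k=k\,\w(\cdot,J\cdot)$,
which is complete because $M$ is compact. From now on all derivatives are taken
along the leaves, and all norms, Hessians and geodesics refer to $g_k$ and its
Levi-Civita connection. For sections of $\cL^k$ we write
$\nabla=\partial+\bar\partial$.

\begin{definition}\label{def:div}
Let $s_k$ be a sequence of smooth sections of $\cL^k$ for which there are
constants $C,\nu>0$, independent of $k$, such that
\begin{gather}
|s_k|,\ |\nabla s_k|<C,\qquad
|\bar\partial s_k|,\ |\nabla\bar\partial s_k|<Ck^{-1/2},\label{eq:ah}\\
|\nabla s_k|\ge\nu\quad\text{wherever}\quad |s_k|<\nu.\label{eq:tr}
\end{gather}
The zero sets $s_k^{-1}(0)$, for $k$ large, are called \emph{Donaldson
divisors}.
\end{definition}

Such sequences exist by \cite{IM04}. We write $s=s_k$ and $W=s^{-1}(0)$, and we
normalize the logarithm of $|s|$ as
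\[ f=\log\bigl(2|s|/\nu\bigr)\colon M\to[-\infty,\infty). \]
The sets $N=\{f\le 0\}\supset W$ and $K=\{f\ge-2\}$ are compact. The next two
lemmas describe $s$ on each of them. In both, the lower bound on $k$ is
independent of the leaf.

\begin{lemma}\label{lem:tube}
For $k$ large and every leaf $F$, the set $F\cap W$ is a submanifold of $F$ and
a strong deformation retract of $F\cap N$.
\end{lemma}

\begin{proof}
On the neighborhood $\{|s|<\nu\}$ of $N$, conditions \eqref{eq:ah} and
\eqref{eq:tr} give $|\partial s|>|\bar\partial s|$ for $k$ large. Hence
$\nabla s\colon T\cF\to\cL^k$ is surjective there, and $F\cap W$ is a
submanifold. Choose a smooth right inverse $R$ of $\nabla s$ and set $X=-R(s)$.
This vector field is tangent to $\cF$ and satisfies $\nabla_Xs=-s$. Moreover
$|X|\le c|s|$ on $N$ for some constant $c$, by compactness.

Along the flow $\phi_t$ of $X$ we have $|s\circ\phi_t|=e^{-t}|s|$. So $\phi_t$
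is defined on $N$ for all $t\ge0$, preserves $N$, fixes $W$, and has speed at
most $c\nu e^{-t}$. Since $F$ is complete, $\phi_t|_{F\cap N}$ converges
uniformly in the metric of $F$, as $t\to\infty$, to a map into $F\cap W$. The
family $\phi_t$, $t\in[0,\infty]$, is the required deformation.
\end{proof}

\begin{lemma}\label{lem:hess}
For $k$ large, at every point of $K$ the leafwise Hessian of $f$ has at least
$n$ eigenvalues smaller than $-1$, counted with multiplicity.
\end{lemma}

\begin{proof}
Away from $W$, write $\nabla s=\alpha\otimes s$ and
$\bar\partial s=\sigma\otimes s$. Then
\[ df=\operatorname{Re}\alpha,\qquad d\alpha=-2\pi ik\w,\qquad
   2\sigma=\alpha+i\,\alpha\circ J,\qquad
   \nabla\bar\partial s=(\nabla\sigma+\alpha\otimes\sigma)\otimes s. \]
On $K$ we have $|s|\ge e^{-2}\nu/2$, so \eqref{eq:ah} shows that $\alpha=O(1)$
and that $\sigma$ and $\nabla\sigma$ are $O(k^{-1/2})$. Also
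$\nabla J=O(k^{-1/2})$, since this tensor does not depend on $k$ and
$g_k=kg_1$. Put $B(u,v)=(\nabla_u\alpha)(v)$, so that
$\Hess f=\operatorname{Re}B$. For unit vectors $u,v$,
\[ B(u,v)+iB(u,Jv)=2(\nabla_u\sigma)(v)-i\alpha\bigl((\nabla_uJ)v\bigr)
   =O(k^{-1/2}). \]
Adding this identity for the pairs $(v,v)$ and $(Jv,Jv)$ gives
\[ B(v,v)+B(Jv,Jv)=-i\,d\alpha(v,Jv)+O(k^{-1/2})=-2\pi+O(k^{-1/2}). \]
Thus $\Hess f(v,v)+\Hess f(Jv,Jv)<-2$ for all unit $v$, once $k$ is large. The
span $V$ of the eigenvectors with eigenvalue $\ge-1$ therefore cannot contain
both $v$ and $Jv$. So $V\cap JV=0$, and $\dim V\le n$.
\end{proof}

\subsection{Directions of descent}

In the following lemma, $\xi$ and $H$ stand for the gradient and the Hessian of
$f$ along a disc.

\begin{lemma}\label{lem:dir}
Let $\Omega\subset\R^j$ be open, with $j<n$. Let $\xi\colon\Omega\to\R^{2n}$ be
smooth, and let $H(x)$, $x\in\Omega$, be a smooth family of symmetric
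$2n\times2n$ matrices, each with at least $n$ eigenvalues smaller than $-1$.
Then for every $\eta>0$ there is a smooth map $v\colon\Omega\to\R^{2n}$ with
\[ |v|=1,\qquad \langle\xi,v\rangle\le\eta,\qquad \langle Hv,v\rangle\le-1. \]
\end{lemma}

\begin{proof}
Take a smooth function $\beta\colon\R\to[0,\infty)$ that is positive exactly on
$(-\infty,-1)$, and set $P=\beta(H)$. This is a smooth\footnote{Locally in $x$
the spectrum of $H$ is bounded, so $\beta$ may be replaced by a compactly
supported function. Fourier inversion then gives
$P=\int\hat\beta(t)e^{itH}\,dt$. Here $\hat\beta$ decays rapidly and each
$x$--derivative of $e^{itH}$ grows at most polynomially in $t$, so one may
differentiate under the integral.} family of positive semidefinite matrices of
rank at least $n$. The image of $P$ is spanned by the eigenvectors of $H$ with
eigenvalue smaller than $-1$.

The set
\[ Z=\bigcup_{x\in\Omega}\bigl(\xi(x)+\ker P(x)\bigr)\subset\R^{2n} \]
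has measure zero. Indeed, $\Omega$ is covered by finitely many open sets on
each of which some $n$ fixed rows of $P$ are independent. Over such a set, the
common kernel of those rows is a smooth vector bundle of rank $n$ containing
$\ker P$. Its total space has dimension $j+n<2n$, so its image under the smooth
map $(x,y)\mapsto\xi(x)+y$ has measure zero. These images cover $Z$.

Choose $a\notin Z$ with $|a|\le\eta$. Then $P(a-\xi)$ vanishes nowhere, and we
define
\[ v=\frac{P(a-\xi)}{|P(a-\xi)|}. \]
As $v$ lies in the image of $P$, we have $\langle Hv,v\rangle\le-1$. As $P$ is
positive semidefinite, we have $\langle a-\xi,v\rangle\ge0$, that is,
$\langle\xi,v\rangle\le\langle a,v\rangle\le\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Fix $k$ large enough for Lemmas \ref{lem:tube} and \ref{lem:hess}, and let
$\exp\colon T\cF\to M$ be the leafwise exponential map. The unit vectors of
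$T\cF$ over $K$ form a compact set, and $f$ is smooth near $K$. By Taylor's
formula there is therefore an $r\in(0,1]$ such that
\begin{equation}\label{eq:taylor}
f(\exp_p tv)\le f(p)+t\,df(v)+\tfrac{t^2}{2}\Hess f(v,v)+\tfrac{t^2}{4}
\end{equation}
for all $p\in K$, all unit $v\in T_p\cF$ and all $t\in[0,r]$. Fix also a smooth
function $\chi\colon M\to[0,1]$ that equals $1$ on $\{f\ge-1\}$ and has support
in $\{f>-2\}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\le j<n$ and let $h\colon(D^j,\partial D^j)\to(F,F\cap W)$ be a map of
pairs, which we may take to be smooth. (For $j=0$ it is a point of $F$.) We
have to deform $h$ into $F\cap W$, within $F$ and relative to $\partial D^j$.

The open set $\Omega=\{f\circ h>-2\}$ misses $\partial D^j$. Choose an
orthonormal frame of $h^*TF$ over the disc. By Lemma \ref{lem:hess}, we can
apply Lemma \ref{lem:dir}, with $\eta=r/8$, to the gradient and the Hessian of
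$f|_F$ along $h|_\Omega$. This gives a smooth unit vector field $v$ along
$h|_\Omega$, tangent to $F$, with
\[ df(v)\le r/8,\qquad \Hess f(v,v)\le-1. \]
For $\tau\in[0,1]$ set
\[ h_\tau(x)=\exp_{h(x)}\bigl(\tau\,r\,\chi(h(x))\,v(x)\bigr)
   \quad\text{for }x\in\Omega, \]
and $h_\tau(x)=h(x)$ elsewhere. Since $\chi\circ h$ has compact support in
$\Omega$, this is a smooth homotopy in $F$ relative to $\partial D^j$. For
$x\in\Omega$ and $t=r\chi(h(x))$, inequality \eqref{eq:taylor} yields
\[ f(h_1(x))\le f(h(x))+\frac{tr}{8}-\frac{t^2}{4}. \]
If $f(h(x))\ge-1$, then $t=r$ and the right-hand side is $f(h(x))-r^2/8$.
Otherwise it is less than $-1+1/8<0$. Points outside $\Omega$ do not move, and
there $f\circ h\le-2$. Hence, on all of $D^j$,
\[ f\circ h_1\le\max\bigl\{\,0,\ f\circ h-r^2/8\,\bigr\}. \]

The number $r$ does not depend on $h$, so we may repeat the step with $h_1$ in
place of $h$. After $m\ge 8r^{-2}\max_Mf$ steps the disc lies in $F\cap N$.
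Lemma \ref{lem:tube} then deforms it into $F\cap W$, keeping its boundary
fixed.
\end{proof}

The proof gives slightly more than the statement. It never uses that $\cF$ has
codimension one. Also, each point of a smooth disc travels a leafwise distance
of at most $mr+c\nu$, a bound that depends on neither the disc nor the leaf.

\end{document}
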